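\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\logic}[1]{\textup{\textsf{#1}}}
\newcommand{\FO}{\logic{FO}}
\newcommand{\FOC}{\logic{FO+C}}
\newcommand{\STCC}{\logic{STC+C}}
\newcommand{\FPC}{\logic{FP+C}}
\newcommand{\LREC}{\ensuremath{\logic{LREC}_{=}}}
\newcommand{\LOGSPACE}{\textup{LOGSPACE}}
\newcommand{\PTIME}{\textup{PTIME}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\gate}[1]{\mathtt{#1}}

\title[Logarithmic Space on Claw-Free Graphs and Bounded Treewidth]{Capturing Logarithmic Space on Claw-Free Graphs beyond Chordality and on Graphs of Bounded Treewidth}
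\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Claw-free graphs, treewidth, descriptive complexity, canonization, isomorphism problem, logarithmic space}

\begin{document}

\begin{abstract}
Gru{\ss}ien proved that chordal claw-free graphs can be canonized in \LREC, a logic with logarithmic-space data complexity. We extend this theorem to the claw-free graphs that contain, as induced subgraphs, neither the $4$-wheel nor the line graph of any subdivision of a fixed planar subcubic graph. Examples are the claw-free graphs without even holes and the $C_4$-free claw-free graphs of bounded tree-independence number. For every ultimately periodic set of permitted hole lengths, we determine whether the resulting class of claw-free graphs can be canonized in \LREC. When it cannot, the class is isomorphism complete and fixed-point logic with counting does not capture polynomial time on it. The proof rests on a second result: every class of graphs of bounded treewidth admits \LREC-definable canonization, so \LREC\ captures logarithmic space on it.
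\end{abstract}

\maketitle

\section{Introduction}

Descriptive complexity asks which logics express exactly the properties in a given complexity class. For NP the answer is existential second-order logic~\cite{Fag74}. On ordered structures, fixed-point logic captures \PTIME~\cite{Imm86,Var82} and deterministic transitive closure logic captures \LOGSPACE~\cite{Imm87}. The usual way to carry these two theorems over to a class of unordered graphs is \emph{definable canonization}: one defines in the logic an ordered copy of each graph of the class.

For \LOGSPACE, this has been done on few classes. Transitive closure logics fail already on trees, even with counting~\cite{EI00}. Grohe, Gru{\ss}ien, Hernich and Laubner~\cite{GGHL13} therefore introduced the logic \LREC, which has an operator for limited recursion, and showed that it captures \LOGSPACE\ on trees and on interval graphs. Gru{\ss}ien~\cite{Gru19} proved that the class of chordal claw-free graphs admits \LREC-definable canonization, and named bounded treewidth as a case to be investigated. Graphs of bounded treewidth can be canonized by a logarithmic-space \emph{algorithm}, as Elberfeld and Schweitzer showed~\cite{ES17}. However, an algorithm may use the order in which the vertices are listed, and a formula may not. To our knowledge, no capturing result for \LREC\ has been proved for a further class of this kind. Later work relates the logic to the Weisfeiler--Leman algorithm~\cite{BGKO23}.

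More is known for \PTIME. Fixed-point logic with counting \FPC\ captures \PTIME\ on classes with excluded minors~\cite{Gro12,Gro17} and on classes of bounded rank-width~\cite{GN23}, though not on all graphs~\cite{CFI92}. Neither of these two positive results covers the chordal claw-free graphs.

In this paper we remove the chordality assumption from Gru{\ss}ien's theorem. A graph \emph{avoids} a graph $F$ if none of its induced subgraphs is the line graph of a subdivision of $F$. Chordal graphs are precisely those that avoid the cycle $C_4$. Our main result, Theorem~\ref{thm:main}, is:
\begin{quote}
\emph{For every planar graph $F$ of maximum degree at most $3$, the class of claw-free graphs that avoid $F$ and have no induced $4$-wheel admits \LREC-definable canonization.}
\end{quote}
The case $F=C_4$ is the main theorem of~\cite{Gru19}. Along the way we prove that \emph{every class of graphs of bounded treewidth admits \LREC-definable canonization} (Theorem~\ref{thm:tw}). This settles the case of bounded treewidth raised in~\cite{Gru19}, and it gives a new proof of the theorem of Elberfeld and Schweitzer.

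None of the three hypotheses of the main result can be dropped, and the result leads to complete classifications. Consider the $K_{1,d}$-free graphs, $d\ge3$, whose hole lengths all lie in an ultimately periodic set $\Lambda$. Gru{\ss}ien's class is the case $d=3$, $\Lambda=\emptyset$. We show that such a class admits \LREC-definable canonization if and only if $d=3$, $4\notin\Lambda$, and $\Lambda$ contains no multiple of some positive integer. In all other cases the class is isomorphism complete and \FPC\ does not capture \PTIME\ on it (Theorem~\ref{thm:holes}). We also classify the subclasses of the claw-free graphs without $4$-wheels that are given by finitely many further forbidden induced subgraphs.

The proof has a structural part and a logical part. In the structural part we apply Gru{\ss}ien's analysis of clique trees to the neighborhood of each vertex and glue the results to a graph that we call the skeleton. Descriptions of claw-free graphs by compositions of strips, with $5$-wheels confined to special strips, are due to Chudnovsky and Seymour~\cite{CS08,CS12} and to Faenza, Oriolo and Stauffer~\cite{FOS11}. For intersection representations of wheel-free graphs, see~\cite{AK25}. We need a description that is canonical and definable, and we derive it directly. In the logical part we extend the tree canonization of~\cite{Lin92,GGHL13} to unfoldings of acyclic digraphs. We then encode a graph of bounded treewidth by a digraph whose unfolding has polynomial size. The idea of limiting the number of choices by means of the largest subproblems comes from~\cite{ES17}, and the use of canonical minimum cuts comes from~\cite{LPPS17}. In place of the decomposition by clique separators used in those papers, we use a potential function and the bound on the number of important separators~\cite{Mar06,CLL09}.

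\subsection*{Structure}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:skeleton} studies $5$-wheels and constructs the skeleton. In Section~\ref{sec:supp} we supplement the skeleton with enough information to recover the graph. Section~\ref{sec:unfold} treats unfoldings, and Section~\ref{sec:canon} proves the two canonization theorems. The capturing results and classifications follow in Section~\ref{sec:impl}, and Section~\ref{sec:concl} lists what remains open.

\section{Basic Definitions and Notation}\label{sec:prelim}

We write $[m,n]$ for the set of integers from $m$ to $n$. Logarithms have base $2$.

\subsection{Graphs}
Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhood of a vertex. Distinct vertices with the same closed neighborhood are \emph{twins}. For a vertex set $D$, let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$, let $N[D]:=D\cup N(D)$, and let $\partial(D):=|N(D)|$. The function $\partial$ is submodular:
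\[\partial(D\cup D')+\partial(D\cap D')\le\partial(D)+\partial(D').\]
A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. The \emph{components} of a vertex set are its maximal connected subsets.

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. The \emph{claw} is $K_{1,3}$. A \emph{hole} is an induced cycle of length at least $4$. The \emph{wheel} $W_r$ consists of a cycle of length $r$, its \emph{rim}, and a \emph{hub} adjacent to the whole rim. A graph is \emph{subcubic} if all degrees are at most $3$, and \emph{cubic} if they all equal $3$. We write $L(H)$ for the line graph of $H$. If $H'$ is a subgraph of $H$, then $L(H')$ is an induced subgraph of $L(H)$. Hence a graph that avoids $F$ also avoids every supergraph of $F$.

\subsection{Logics and Transductions}
We use the logics \FO, \FOC, \STCC, \LREC\ and \FPC, and the notion of a transduction, as in~\cite[Section~2]{Gru19} and~\cite{Gro17}. The elements of a structure defined by a transduction are equivalence classes of tuples. Tuples of number variables represent numbers that are polynomially bounded in the size $n$ of the structure. A bounded sequence of such numbers is coded by a single one through a fixed pairing polynomial.

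We rely on the following facts from~\cite{GGHL13}. The logic \LREC\ contains \STCC\ and is contained in \FPC. Its formulas can be evaluated in logarithmic space, and it is closed under transductions, so transductions can be composed. It also contains deterministic transitive closure logic. By~\cite{Imm87}, every logarithmic-space mapping between ordered structures is therefore given by an \LREC-transduction, and every operation on numbers that is computable in space $O(\log n)$ is definable.

We use the recursion operator of \LREC\ only with the trivial congruence, and only through the next lemma, which is the guiding example of~\cite[Section~3]{GGHL13}. A \emph{circuit} is an acyclic digraph with a set $\gate{C}(g)$ of numbers for each vertex, or \emph{gate}, $g$. The out-neighbors of $g$ are its \emph{inputs}, and $g$ is \emph{true} if the number of its true inputs belongs to $\gate{C}(g)$. The \emph{cost} of a directed path $g_0,\dots,g_r$ is $(r+1)\prod_{i=1}^r\deg^-(g_i)$, where $\deg^-$ is the in-degree.

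\begin{lemma}\label{lem:circuit}
Suppose a circuit, whose gates are tuples, is \LREC-definable, possibly with parameters. If the costs of its paths are polynomially bounded, then the set of true gates is \LREC-definable.
\end{lemma}
\begin{proof}
The recursion operator defines the relation $X$ in which $(g,\ell)\in X$ if and only if $\ell>0$ and the number of inputs $h$ of $g$ with $(h,\lfloor(\ell-1)/\deg^-(h)\rfloor)\in X$ belongs to $\gate{C}(g)$. If $\ell$ bounds the costs of all paths starting at $g$, then $\lfloor(\ell-1)/\deg^-(h)\rfloor$ bounds the costs of all paths starting at an input $h$. By induction, for such $\ell$ we have $(g,\ell)\in X$ if and only if $g$ is true.
\end{proof}

\subsection{Canonization}
An \emph{ordered copy} of a structure is an isomorphic structure expanded by a linear order. A class $\CC$ \emph{admits $\logic{L}$-definable canonization} if some $\logic{L}$-transduction maps every member of $\CC$ to an ordered copy of it. Allowing parameters makes no difference for \LREC\ or \FPC, since one can select the lexicographically least of the resulting copies. If $\CC$ admits \LREC-definable canonization, then \LREC\ captures \LOGSPACE\ on $\CC$~\cite[Section~2.5]{Gru19}. The same holds for \FPC\ and \PTIME~\cite{Gro17}.

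We say that $\CC$ \emph{reduces} to a class $\CD$ if there are an \LREC-transduction $\Theta$ that maps $\CC$ into $\CD$ and a logarithmic-space algorithm that turns any ordered copy of $\Theta[A]$, for $A\in\CC$, into an ordered copy of $A$. Composing transductions gives:

\begin{lemma}\label{lem:reduce}
Let $\logic{L}$ be \LREC\ or \FPC. If $\CC$ reduces to $\CD$ and $\CD$ admits $\logic{L}$-definable canonization, then so does $\CC$.
\end{lemma}

\section{Skeletons and their Structure}\label{sec:skeleton}

We first show that $5$-wheels occur only inside disjoint pieces of bounded size. We then represent graphs without wheels by paths in a skeleton.

\subsection{Five-Wheels}
In this subsection $G$ is claw-free, is $W_4$-free and has no twins. A \emph{hub} of $G$ is the hub of an induced $W_5$. Indices of rim vertices are taken modulo $5$.

\begin{lemma}\label{lem:rim}
Let $h$ be a hub with rim $c_1,\dots,c_5$. Then $N(h)=\{c_1,\dots,c_5\}$. Every vertex outside $N[h]$ has either no neighbor on the rim or exactly two, which are consecutive.
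\end{lemma}
\begin{proof}
Let $x\notin N[h]$ be adjacent to $c_i$. Then $x$ is adjacent to exactly one of $c_{i-1},c_{i+1}$. Indeed, if it is adjacent to neither, there is a claw at $c_i$. If it is adjacent to both, then $h,c_{i-1},x,c_{i+1}$ is a hole in $N(c_i)$. As the rim has length $5$, the second assertion follows.

Now let $x\in N(h)$ lie off the rim. Its non-neighbors on the rim are pairwise adjacent, since there is no claw at $h$. There cannot be exactly one of them, since $N(h)$ is $C_4$-free. So $x$ is adjacent to the whole rim or to exactly three consecutive rim vertices.

It follows that $N[h]$ consists of the rim and all other vertices with at least three neighbors on it. A vertex adjacent to the whole rim is a hub for the same rim. It thus has the same closed neighborhood as $h$, and equals $h$.

Finally, suppose that the rim neighbors of $x\in N(h)$ are $c_5,c_1,c_2$. Then $x,c_2,\dots,c_5$ is also a rim for $h$. A vertex outside both wheels has an odd number of neighbors on each of the two rims if it is adjacent to $h$, and an even number on each otherwise. It is therefore adjacent to $x$ if and only if it is adjacent to $c_1$. Thus $x$ and $c_1$ are twins, a contradiction.
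\end{proof}

We define the \emph{gadgets} of $G$ as follows. A component of $G$ that has at most $12$ vertices and contains a hub is a gadget. In the other components of $G$, the gadgets are the sets $N[Z]$, where $Z$ is a component of the set of all hubs. An \emph{end} of a gadget $Y$ is a pair of adjacent vertices of $Y$ that have the same non-empty set of neighbors outside $Y$.

\begin{lemma}\label{lem:gadget}
The gadgets are pairwise disjoint. Each gadget $Y$ has at most $12$ vertices and at most two ends. The ends are disjoint, contain no hub, and contain all vertices of $Y$ with a neighbor outside $Y$. If there are two ends, they are joined by an induced path on three vertices of $Y$ whose middle vertex is not a hub and lies in no end.
\end{lemma}
\begin{proof}
Let $h$ be a hub with rim $c_1,\dots,c_5$. Let $X_i$ be the set of vertices outside $N[h]$ that are adjacent to $c_i$ and $c_{i+1}$. By Lemma~\ref{lem:rim}, these sets are disjoint and
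\[N(c_{i+1})=\{h,c_i,c_{i+2}\}\cup X_i\cup X_{i+1}.\]
The set $X_i\cup X_{i+1}$ is a clique, as there is no claw at $c_{i+1}$. If $x\in X_i$ and $x'\in X_{i+1}$, then $h,c_i,x,x',c_{i+2}$ is a rim for $c_{i+1}$. If one of $X_i,X_{i+1}$ is empty, then $N(c_{i+1})$ is a union of two cliques and contains no hole of length $5$. Hence
\begin{equation}\label{eq:hub}
c_{i+1}\text{ is a hub}\iff X_i\neq\emptyset\text{ and }X_{i+1}\ne\emptyset,
\end{equation}
and in this case both sets are singletons by Lemma~\ref{lem:rim}.

Suppose three consecutive sets, say $X_1,X_2,X_3$, are non-empty. Then every non-empty $X_i$ is a singleton $\{x_i\}$. The vertices $x_1$ and $x_3$ are non-adjacent, as otherwise $x_1,c_2,c_3,x_3$ would be a hole in $N(x_2)$. Let $y$ have distance $3$ from $h$. If $y$ is adjacent to $x_i$, then it is adjacent to $x_{i+1}$, provided this vertex exists; otherwise $y,x_{i+1},c_i$ would give a claw at $x_i$. The same holds for $x_{i-1}$. So $y$ is adjacent to all the $x_i$. Two such vertices $y,y'$ are adjacent, or $y,y',c_1$ would give a claw at $x_1$. No vertex $z$ at distance $4$ from $h$ is adjacent to $y$, or $x_1,x_3,z$ would give a claw at $y$. As there are no twins, there is at most one such $y$. The component of $h$ thus has at most $12$ vertices, and for such components there is nothing to prove.

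From now on, let the component of $h$ have more than $12$ vertices. Then no three consecutive sets $X_i$ are non-empty. By~\eqref{eq:hub}, every hub in the component is adjacent to at most one other hub. There are two cases.

If no $c_i$ is a hub, the gadget is $N[h]$, and after a rotation $X_2=X_4=X_5=\emptyset$. The only possible ends are $\{c_1,c_2\}$ and $\{c_3,c_4\}$, with outside neighborhoods $X_1$ and $X_3$. The required path is $c_1,c_5,c_4$.

Otherwise, let $c_2$ be a hub. Then $X_1=\{x_1\}$, $X_2=\{x_2\}$ and $X_3=X_5=\emptyset$, and the gadget is $N[h]\cup\{x_1,x_2\}$. The vertices $h,c_1,c_2,c_3$ have no neighbors outside it, and both $c_4$ and $c_5$ have outside neighborhood $X_4$. Exchanging the roles of $h$ and $c_2$ shows that $x_1$ and $x_2$ also have a common outside neighborhood. The only possible ends are $\{x_1,x_2\}$ and $\{c_4,c_5\}$, and the required path is $x_1,c_1,c_5$.

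For disjointness, suppose a hub $h'\notin N[h]$ has a common neighbor with $h$. By symmetry, assume that this neighbor is $c_2$ and that $h'\in X_1$. Since $c_2$ lies on the rim of $h'$, the set $N(c_2)\cap N(h')$ is not a clique. It is contained in $\{c_1\}\cup X_1\cup X_2$, and $\{c_1\}\cup X_1$ is a clique. So $X_2\neq\emptyset$, and $c_2$ is a hub by~\eqref{eq:hub}. Hence $h$ and $h'$ define the same gadget.
\end{proof}

\subsection{The Skeleton}
For the rest of this section $G$ is claw-free, $W_4$-free and $W_5$-free; twins are allowed. Let $\CM_v$ be the set of maximal cliques that contain the vertex $v$. These are the maximal cliques of $G[N[v]]$. This graph is chordal, because a hole of length at least $6$ in $N(v)$ would give a claw at $v$.

We apply the results of~\cite[Section~3]{Gru19} to the connected chordal claw-free graph $G[N[v]]$. They show that it has a unique clique tree, that this tree is a path $P_v$ on $\CM_v$, and that for distinct $A,B,A'\in\CM_v$,
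\begin{equation}\label{eq:between}
B\text{ lies between }A\text{ and }A'\text{ on }P_v\iff B\subseteq A\cup A'.
\end{equation}
In this case also $A\cap A'\subseteq B$, as in every clique tree.

Let $T$ be the union of all paths $P_v$. We call its vertices \emph{nodes}. Each $P_v$ is an \emph{induced} path of $T$. To see this, let $A,A'\in\CM_v$ be adjacent on some $P_w$, and suppose $B$ lies between them on $P_v$. Then $w\in A\cap A'\subseteq B\subseteq A\cup A'$. So $B$ lies between them on $P_w$, a contradiction.

A \emph{fork} is a node of degree at least $3$ in $T$ that is an inner node of some $P_v$. The next lemma extends the description of fork cliques in~\cite{Gru19}.

\begin{lemma}\label{lem:fork}
A fork $B$ has exactly three neighbors $A_1,A_2,A_3$ in $T$. The paths $P_v$ with $v\in B$ are precisely the three paths $A_i,B,A_j$ with $i\ne j$.
\end{lemma}
\begin{proof}
Let $A_1,B,A_2$ be consecutive on some $P_u$, so that $B\subseteq A_1\cup A_2$. Let $A_3$ be a third neighbor of $B$. Adjacent nodes intersect, so there is a $w\in B\cap A_3$, and we may assume $w\in A_1$. Then $A_1,B,A_3$ are consecutive on $P_w$, and $B\subseteq A_1\cup A_3$. A vertex of $B\setminus A_1$ lies in $A_2$ and $A_3$, and in the same way it gives $B\subseteq A_2\cup A_3$.

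As the paths $P_v$ are induced, no vertex of $B$ lies in three neighbors of $B$. So every vertex of $B$ lies in exactly two of $A_1,A_2,A_3$ and in no other neighbor, and each of the three pairs occurs. In particular, $B$ has no fourth neighbor.

Suppose some $P_v$ with $v\in B$ has more than three nodes. By symmetry, let $A_0,A_1,B,A_2$ be consecutive on it. The vertex $w$ lies in $A_1\setminus A_2$, and $A_1\subseteq A_0\cup A_2$ by~\eqref{eq:between}. Hence $w\in A_0$, and $A_0,A_1,B,A_3$ are consecutive on $P_w$. By~\eqref{eq:between} again, a vertex of $A_1\setminus A_0$ lies in $B$, in $A_2$ and in $A_3$. It thus lies in three neighbors of $B$, a contradiction.
\end{proof}

By the lemma, no two forks are adjacent. The \emph{skeleton} $S_G$ is obtained from $T$ by deleting every fork and making its three neighbors pairwise adjacent. If $P_v$ is a path $A,B,A'$ through a fork $B$, let $Q_v$ be the path $A,A'$. Otherwise, let $Q_v:=P_v$.

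\begin{lemma}\label{lem:skeleton}
The skeleton $S_G$ and the paths $Q_v$ are \FO-definable in $G$. Moreover:
\begin{enumerate}
\item Distinct vertices $u,v$ are adjacent in $G$ if and only if $Q_u$ and $Q_v$ share a node.
\item Every edge of $S_G$ lies on some $Q_v$.
\item Every inner node of a path $Q_v$ has degree $2$ in $S_G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two vertices $u,v$ are adjacent if and only if $P_u$ and $P_v$ share a node. If these paths share a fork, they also share one of its neighbors. This gives (1), and (2) is immediate from Lemma~\ref{lem:fork}. If $Q_v$ has an inner node, then $P_v=Q_v$ contains no fork. That node has degree $2$ in $T$, and neither of its neighbors is a fork. This gives (3).

For definability, we name maximal cliques by triples, as in~\cite{Gru19}. Let $v\in B$. For each of the at most two neighbors $A$ of $B$ on $P_v$, choose a vertex of $B\setminus A$. Then $B$ is the only maximal clique that contains $v$ and the chosen vertices, so $B$ is the intersection of their closed neighborhoods. The paths $P_v$ are \FO-definable by~\eqref{eq:between}, and hence so are $T$, the forks, $S_G$ and the paths $Q_v$.
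\end{proof}

\subsection{Subdivisions in the Skeleton}

\begin{lemma}\label{lem:subdiv}
Let $F$ be cubic. If $G$ avoids $F$, then no subgraph of $S_G$ is a subdivision of $F$.
\end{lemma}
\begin{proof}
Suppose there is such a subgraph, and let $R$ be the path in it that represents an edge of $F$. The ends of $R$ have degree at least $3$ in $S_G$. By Lemma~\ref{lem:skeleton}(3), every $Q_v$ that has an edge in $R$ is contained in $R$.

By Lemma~\ref{lem:skeleton}(2), we can choose a minimal family $Q_{v_1},\dots,Q_{v_r}$ that covers the edges of $R$. Each $Q_{v_i}$ has an edge $e_i$ that lies on no other member. Number the members so that $e_1,\dots,e_r$ appear in this order on $R$. If $i<j<l$, then $Q_{v_i}$ and $Q_{v_l}$ lie on different sides of $e_j$, so they are disjoint. The edges between $e_i$ and $e_{i+1}$ can only be covered by $Q_{v_i}$ and $Q_{v_{i+1}}$, so these two paths meet. Likewise, exactly $Q_{v_1}$ contains the first node of $R$, and exactly $Q_{v_r}$ contains the last.

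Make such a choice for every edge of $F$. Paths chosen for different edges meet only in branch nodes. By Lemma~\ref{lem:skeleton}(1), the chosen vertices induce the line graph of the subdivision of $F$ in which each edge is replaced by a path with the corresponding number $r$ of edges. This is a contradiction.
\end{proof}

\section{The Supplemented Skeleton}\label{sec:supp}

We now encode a claw-free $W_4$-free graph by a graph that arises from a skeleton by subdividing edges and attaching trees.

\begin{proposition}\label{prop:reduction}
Let $F$ be a cubic graph. The class of claw-free $W_4$-free graphs that avoid $F$ reduces to the class of graphs with no minor isomorphic to $F$.
\end{proposition}
\begin{proof}
Let $G$ be a graph of the class. We transform it in four steps. The intermediate graphs carry vertex labels, which are polynomially bounded numbers. Each step is definable in \FOC. We check that each can be undone, up to isomorphism, by a logarithmic-space algorithm that is given an ordered copy of the result.

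\emph{Step 1: twins.} Contract each class of vertices with equal closed neighborhoods to one vertex, labeled by the size of the class. The result $G_1$ has no twins and is isomorphic to an induced subgraph of $G$. To undo the step, expand each vertex to a clique.

\emph{Step 2: gadgets.} We replace all gadgets of $G_1$ at once, using Lemma~\ref{lem:gadget}. A gadget $Y$ without ends becomes an isolated vertex, and a gadget with one end becomes a vertex representing that end. A gadget with two ends becomes a path $a_1,o,a_2$, where $a_1$ and $a_2$ represent the ends. A vertex representing an end inherits the adjacencies of that end outside $Y$. This is well defined, since between ends of different gadgets there are either all edges or none.

The new labels record the role of each vertex. The label of a vertex outside the gadgets also records its old label. The label of a new vertex other than $o$ also records the isomorphism type of the labeled graph $G_1[Y]$ with its ends marked, the end represented by that vertex coming first. This type is coded by the least of its descriptions over all orderings of $Y$, of which there are at most $12!$. To undo the step, read off the type and substitute the gadget. For a path $a_1,o,a_2$, use the label of the smaller of $a_1,a_2$.

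The result $G_2$ is isomorphic to an induced subgraph of $G_1$. To see this, keep from each gadget an arbitrary vertex, a vertex of its end, or the path from Lemma~\ref{lem:gadget}, according as it has zero, one or two ends. Every hub of $G_1$ is then deleted or isolated. So $G_2$ is claw-free, $W_4$-free and $W_5$-free, and it avoids $F$.

\emph{Step 3: the supplemented skeleton.} Let $S$ be the skeleton of $G_2$. Replace every edge $AB$ of $S$ by a path $A,(A,B),(B,A),B$ with two new inner vertices. For every vertex $v$ of $G_2$ and every end $A$ of the path $Q_v$, add a leaf. Attach it to $(A,B)$ if $B$ is the next node of $Q_v$, and to $A$ if $Q_v$ has only one node. Labels distinguish the nodes of $S$, the subdivision vertices and the new leaves. The label of a leaf also records the number of nodes of $Q_v$ and the label of $v$. Call the result $G_3$.

By Lemma~\ref{lem:skeleton}(3), the path $Q_v$ is determined by its first node, its first edge and its length, and it can be traced from the leaf in logarithmic space. Given an ordered copy of $G_3$, keep the leaves whose path starts at a node that is not larger than the node where it stops. Exactly one leaf is kept for every $v$. Join two kept leaves if their paths meet. By Lemma~\ref{lem:skeleton}(1), this gives a copy of $G_2$ with its labels.

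\emph{Step 4: labels.} Attach $\lambda+2$ new leaves to each vertex of $G_3$ with label $\lambda$, and drop the labels. The old vertices are those of degree at least $2$, and their labels are recovered by counting.

The final graph arises from $S$ by subdividing edges and attaching trees. By Lemma~\ref{lem:subdiv} it contains no subdivision of $F$. As $F$ is cubic, it has no minor isomorphic to $F$.
\end{proof}

\section{Unfoldings of Weighted Digraphs}\label{sec:unfold}

A \emph{weighted digraph} $D$ consists of a digraph with a distinguished \emph{root} $r$, the ordered set $[0,m]$, and, for each node $v$, a \emph{label} in $[0,m]$ and a \emph{weight} $w(v)\in[1,m]$. We call out-neighbors \emph{children} and in-neighbors \emph{parents}. We require that every node $u$ satisfies
\begin{equation}\label{eq:weight}
2\sum_{v\text{ child of }u}w(v)\le w(u).
\end{equation}
As a structure, $D$ has the nodes and the numbers in $[0,m]$ as its elements.

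The \emph{unfolding} of $D$ at $v$ is the directed tree whose nodes are the directed paths starting at $v$. Each path carries the label and the weight of its last node. By induction and~\eqref{eq:weight}, this tree has at most $w(v)$ nodes. The unfolding of $D$ is its unfolding at $r$.

Although the unfolding is small, it is not clear how to name its nodes by tuples, so we cannot apply the tree canonization of~\cite{GGHL13} to it. We work in the digraph itself.

\begin{theorem}\label{thm:unfold}
There is an \LREC-transduction that maps every weighted digraph to an ordered copy of its unfolding.
\end{theorem}

\begin{proof}
\emph{Step 1: controlling in-degrees.} The \emph{level} of a node $v$ is $\lfloor\log w(v)\rfloor$. Levels strictly decrease along edges. By~\eqref{eq:weight},
\begin{equation}\label{eq:level}
\text{a node of level $\ell$ has at most $2^{\ell-\ell'}$ children of level $\ell'$.}
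\end{equation}
Let $\ell_0$ be the level of $r$. A \emph{tag} is a sequence $\tau=(\ell_1,j_1),\dots,(\ell_h,j_h)$ of pairs of non-negative integers with $\ell_0>\ell_1>\dots>\ell_h$. We define sets $R(\tau)$ of nodes. For the empty tag, $R(\tau):=\{r\}$. If $\tau'$ extends $\tau$ by $(\ell,j)$, then $R(\tau')$ consists of the nodes of level $\ell$ whose number of parents in $R(\tau)$ lies in $[2^j,2^{j+1}-1]$.

By induction, every node of $R(\tau)$ is reached from $r$ by at least $2^{j_1+\dots+j_h}$ paths. So $R(\tau)$ is empty unless $j_1+\dots+j_h\le\log m$, and we consider only tags with this property. Such a tag is coded by $O(\log m)$ bits: write the set of levels as a bit vector and the $j_i$ in unary. It is thus represented by a tuple of numbers.

The relation $v\in R(\tau)$ is definable. Fix $\tau$ as a parameter, and take as gates the nodes of levels $\ell_0,\dots,\ell_h$. For $i\ge1$, the inputs of a gate $v$ of level $\ell_i$ are its parents of level $\ell_{i-1}$, and $\gate{C}(v):=[2^{j_i},2^{j_i+1}-1]$. A gate of level $\ell_0$ has no inputs and is true if and only if it is $r$. By~\eqref{eq:level}, a gate of level $\ell_{i-1}$ has in-degree at most $2^{\ell_{i-1}-\ell_i}$ in this circuit. The product of the in-degrees along a path is therefore at most $m$, and Lemma~\ref{lem:circuit} applies.

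Let $D'$ have as nodes the pairs $(v,\tau)$ with $v\in R(\tau)$, with labels and weights taken from $v$. There is an edge from $(u,\tau)$ to $(v,\tau')$ if $v$ is a child of $u$ and $\tau'$ extends $\tau$ by one pair. Each child of $u$ gives exactly one child of $(u,\tau)$. Hence $D'$, rooted at $r$ with the empty tag, has the same unfolding as $D$. Every node of $D'$ is reachable from its root.

For a node $x=(v,\tau)$ other than the root, let
\[\delta(x):=2^{\,j_h+1+\ell_{h-1}-\ell_h}\ge4.\]
Then $x$ has at most $\delta(x)$ parents. By~\eqref{eq:level}, each of them has at most $\delta(x)$ children of the same weight as $x$. Along any path of $D'$, the product of the values $\delta(x)$ is at most $2^{j_1+\dots+j_h+h+\ell_0}\le m^3$, where the $j_i$ and $h$ refer to the tag of the last node.

\emph{Step 2: isomorphism.} For nodes of $D'$, write $x\cong y$ if the unfoldings at $x$ and $y$ are isomorphic. We adapt the circuit of~\cite{GGHL13}. The gate $\gate{iso}(x,y)$ is false and has no inputs unless $x$ and $y$ have the same label, the same weight and the same number of children of each weight. If they do, we use the following gates. Here $x'$ is a child of $x$, and $y'$ is a child of $y$ of the same weight. Further, $k$ is the number of children of $x$ of that weight, and $t\in[1,k]$.
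\begin{itemize}
\item $\gate{iso}(x,y)$ is the conjunction of all $\gate{match}(x,y,x')$.
\item $\gate{match}(x,y,x')$ is the disjunction of all $\gate{pair}(x,y,x',y',t)$.
\item $\gate{pair}(x,y,x',y',t)$ is the conjunction of $\gate{iso}(x',y')$, $\gate{left}(x,y,x',t)$ and $\gate{right}(x,y,y',t)$.
\item $\gate{left}(x,y,x',t)$ says that exactly $t$ of the $k$ gates $\gate{iso}(x',y')$, for varying $y'$, are true.
\item $\gate{right}(x,y,y',t)$ says the same for varying $x'$.
\end{itemize}
By induction, $\gate{iso}(x,y)$ says that each $\cong$-class occurring among the children of $x$ occurs equally often among the children of $y$. As $x$ and $y$ have equally many children, this means $x\cong y$.

The gates $\gate{match}$ and $\gate{pair}$ have in-degree $1$. A gate $\gate{left}$ or $\gate{right}$ has in-degree $k$, and $k\le\delta(x')$ for each of its inputs $\gate{iso}(x',y')$. For each of the at most $\delta(x')\delta(y')$ pairs of parents, at most $3\delta(x')$ gates have $\gate{iso}(x',y')$ as an input. So a path from one $\gate{iso}$-gate to the next one, $\gate{iso}(x',y')$, has at most four edges, and its in-degree product is at most
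\[3\,\delta(x')^3\delta(y')\le\delta(x')^4\delta(y').\]
Along a path of the circuit, both arguments of the $\gate{iso}$-gates follow paths of $D'$. The in-degree product from the first to the last $\gate{iso}$-gate is therefore at most $m^{15}$. The at most six other edges contribute a polynomial factor. By Lemma~\ref{lem:circuit}, the relation $\cong$ is definable.

\emph{Step 3: order.} We compare nodes first by weight and then by label. If these agree, let $A(x,y)$ be the set of children of $x$ whose $\cong$-class occurs more often among the children of $x$ than among those of $y$. This set is definable by Step~2. Put $x\prec y$ if there is a $y'\in A(y,x)$ such that $x'\prec y'$ for all $x'\in A(x,y)$. This is the usual extension of an order to multisets. By induction on the weight, $\prec$ is a strict linear order on the $\cong$-classes.

The definition is a circuit with a disjunction gate for each $(x,y)$ and a conjunction gate for each $(x,y,y')$. The conjunction gates have in-degree $1$, and the gate for $(x',y')$ has in-degree at most $\delta(x')\delta(y')$. So $\prec$ is definable by Lemma~\ref{lem:circuit}.

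\emph{Step 4: the ordered copy.} We can now define an ordered structure that lists the $\cong$-classes. For each class it records the label, the weight and the number of children in each class, and it marks the class of the root. It remains to compute the unfolding from this structure in logarithmic space.

Give the root the interval $[1,w(r)]$. If the interval of a node starts at $p$, give its children, sorted by $\prec$, consecutive intervals starting at $p+1$, with their weights as lengths. By~\eqref{eq:weight}, these fit into the interval of the node. Name each node by the first number of its interval. Given a number $p$, descend from the root through the intervals that contain $p$, storing only the current class and the start of the current interval. This decides whether $p$ is a name and, if so, finds its class and its parent.
\end{proof}

\section{Canonization}\label{sec:canon}

We first treat graphs of bounded treewidth. The plan is to delete a bounded set of vertices and to recurse on the components. Often no such set is canonical, so we branch over a canonical family of sets. A potential function ensures that the whole recursion has polynomial size.

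Fix $k\geq1$ and a graph $G$ with $n$ vertices and treewidth at most $k$. Let
\[\kappa:=3k+3,\qquad \varepsilon:=\frac1{2\kappa+4},\qquad q:=\kappa+2\kappa^24^\kappa,\qquad \gamma:=3^{\kappa+q}.\]
A \emph{region} is a connected set $C$ with $\partial(C)\le\kappa+q$. It is named by one of its vertices together with a list of $N(C)$. Thus \STCC\ can quantify over regions, test membership in them and count their vertices.

\subsection{Maximal Connected Subsets}
We use the following form of the bound on important separators (\cite{Mar06,CLL09}; see~\cite[Chapter~8]{CFK15}).
\begin{quote}
($*$) Let $v\in U\subseteq V(G)$ and $b\ge 0$. Among the connected sets $D$ with $v\in D\subseteq U$ and $\partial(D)\le b$, at most $4^b$ are maximal under inclusion.
\end{quote}
Indeed, add a new vertex $t$ adjacent to all vertices outside $U$. For each maximal $D$, the set $N(D)$ is an important $v$--$t$ separator of size at most $b$, and there are at most $4^b$ of these.

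\begin{lemma}\label{lem:maximal}
Let $H$ be a connected set with $b\le\partial(H)\le\kappa$, and let $s>0$. Among the connected sets $D\subsetneq H$ with $\partial(D)\le b$, at most $\kappa4^\kappa|H|/s$ are maximal under inclusion and have at least $s$ vertices.
\end{lemma}
\begin{proof}
Let $D$ be such a maximal set. As $H$ is connected, $N(D)$ meets $H$. Since $\partial(D)\le\partial(H)$, some $x\in N(H)$ is not in $N(D)$. Then $D\subseteq H\setminus N(x)\subsetneq H$, so $D$ is also maximal in the sense of ($*$) for $U=H\setminus N(x)$. Hence each vertex of $H$ lies in at most $\kappa4^\kappa$ maximal sets. The lemma follows by double counting.
\end{proof}

\subsection{Cutting a Region}
Let $C$ be a region and $b\in[0,\kappa]$. Let $a_b(C)$ be the largest size of a connected set $D\subseteq C$ with $\partial(D)\le b$. Define $p_b(C)$ in the same way with $D\subsetneq C$. If there is no such $D$, the value is $1$. Our potential is
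\[\Psi(C):=\prod_{b=0}^{\kappa}a_b(C)\,p_b(C)\ \le\ n^{2\kappa+2}.\]
It is \STCC-definable, and none of its factors increases when $C$ is replaced by a subregion.

\begin{lemma}\label{lem:cut}
One can define in \STCC, for every region $C$, a non-empty family $\CX(C)$ of non-empty subsets of $C$, each of size at most $q$, such that $|\CX(C)|\le\gamma\Psi(C)$ and the following holds for all $X\in\CX(C)$ and all components $C'$ of $C\setminus X$.
\begin{enumerate}
\item If $\partial(C)>\kappa$, then $|\CX(C)|\le\gamma$ and $\partial(C')<\partial(C)$.
\item If $\partial(C)\le\kappa$, then $\Psi(C')\le(1-\varepsilon)\Psi(C)$ and $|\CX(C)|\,\Psi(C')\le\gamma\Psi(C)$.
\end{enumerate}
In particular, $C'$ is a region.
\end{lemma}

\begin{proof}
Let $\beta:=\partial(C)$. If $|C|=1$, take $\CX(C):=\{C\}$. So let $|C|\ge2$.

\emph{Case 1: $\beta>\kappa$.} For disjoint $L,R\subseteq N(C)$, an \emph{$(L,R)$-cut} is a set $Y\subseteq C$ such that no component of $C\setminus Y$ has neighbors in both $L$ and $R$. Let $A(Y)$ be the union of the components of $C\setminus Y$ with a neighbor in $L$.

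Among the cuts of minimum size, exactly one minimizes $|A(Y)|$; call it $Y_{L,R}$. This is the usual minimum cut closest to $L$. For uniqueness, consider the submodular function $A\mapsto|C\cap N(A\cup L)|$ on the subsets of $C\setminus N(R)$. The minimum cuts are the sets $C\cap N(A\cup L)$ for its minimizers $A$, and the minimizers are closed under intersection.

Let $\CX(C)$ consist of those $Y_{L,R}$ that have at most $k+1$ vertices and leave only components $C'$ with $\partial(C')<\beta$. These sets are non-empty, and there are at most $3^\beta\le\gamma$ of them.

We show that the family is non-empty. Since $G$ has treewidth at most $k$, it has a separation $(V_1,V_2)$ with $|V_1\cap V_2|\le k+1$ such that $L:=N(C)\setminus V_2$ and $R:=N(C)\setminus V_1$ each have at most $2\beta/3$ vertices (see~\cite[Chapter~7]{CFK15}). The set $C\cap V_1\cap V_2$ is an $(L,R)$-cut. Hence $|Y_{L,R}|+|N(C)\setminus(L\cup R)|\le k+1$. Every component of $C\setminus Y_{L,R}$ therefore has at most $2\beta/3+k+1<\beta$ neighbors.

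\smallskip
From now on $\beta\le\kappa$. For $j\in[0,\kappa+1]$, let $t_j:=(\frac12+j\varepsilon)|C|$. Then $1\le |C|/2\le t_j\le(1-\varepsilon)|C|$.

\emph{Case 2: $p_b(C)\le t_{b+1}$ for all $b\le\beta$.} Let $p:=p_\beta(C)\le(1-\varepsilon)|C|$. Let $Z$ be the union of the sets $C\cap N(D)$ over all connected $D\subsetneq C$ with $\partial(D)\le\beta$ and $|D|=p$. If there is no such $D$, then $p=1$ and we let $Z:=C$. In both cases $Z\neq\emptyset$, and Lemma~\ref{lem:maximal} gives $|Z|\le\kappa^24^\kappa|C|/p\le\gamma|C|/p$.

Let $\CX(C):=\{\{z\}\mid z\in Z\}$. We have $a_\beta(C)=|C|$, so $|\CX(C)|\le\Psi(C)$. We also have $a_\beta(C')\le p$, because $C'\subsetneq C$. Thus $\Psi(C')\le\Psi(C)\,p/|C|$, which gives both inequalities in (2).

\emph{Case 3: $p_b(C)>t_{b+1}$ for some $b\le\beta$.} Take the least such $b$. Call a subset of $C$ \emph{large} if it has more than $t_b$ vertices. Any two large sets intersect. Moreover,
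\begin{equation}\label{eq:large}
\partial(D)\ge b\quad\text{for every large connected }D\subseteq C.
\end{equation}
For $D=C$ this holds because $\beta\geq b$. For $D\subsetneq C$ and $b\ge1$ it holds because $p_{b-1}(C)\le t_b$. Call $D$ \emph{good} if it is large and connected and $\partial(D)=b$.

Let $H$ be good or equal to $C$, and let $\CD(H)$ be the family of maximal good proper subsets of $H$. By~\eqref{eq:large} and Lemma~\ref{lem:maximal}, $|\CD(H)|\le2\kappa4^\kappa$. By the choice of $b$, we have $\CD(C)\ne\emptyset$.

If $\CD(H)\ne\emptyset$, let $I(H)$ be the intersection of its members. We claim that $\partial(I(H))\le b$. Suppose $I\subseteq C$ satisfies $\partial(I)\le b$, and let $D$ be good. The component of $I\cup D$ that contains $D$ is large, and its neighbors are neighbors of $I\cup D$. So $\partial(I\cup D)\ge b$ by~\eqref{eq:large}, and submodularity gives $\partial(I\cap D)\le b$. The claim follows by induction.

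If $\CD(H)\neq\emptyset$ and $I(H)$ has a large component, then this component is unique and, by the claim, good. We call it the \emph{successor} of $H$. It is a proper subset of $H$. Start at $C$ and pass to successors until a set $H$ without successor is reached. Let
\[X:=C\cap\Big(N(H)\cup\bigcup_{D\in\CD(H)}N(D)\Big),\qquad\CX(C):=\{X\}.\]
Then $|X|\le q$. Also $X\ne\emptyset$, because $C$ is connected and either $H\ne C$ or $\CD(H)\ne\emptyset$.

Let $C'$ be a component of $C\setminus X$, and suppose $D'\subsetneq C'$ is good. The connected set $D'$ meets $H$ and misses $N(H)$, so $D'\subseteq H$. For the same reason, $D'\subseteq D$ for all $D\in\CD(H)$. If $\CD(H)\ne\emptyset$, then $D'\subseteq I(H)$ and $H$ has a successor, a contradiction. If $\CD(H)=\emptyset$, then $D'=H$. The connected set $C'\supsetneq H$ then meets $C\cap N(H)\subseteq X$, again a contradiction. Hence
\[p_b(C')\le t_b=t_{b+1}-\varepsilon|C|\le(1-\varepsilon)\,p_b(C),\]
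and (2) follows.

\smallskip
All these definitions quantify only over regions, vertex sets of bounded size and numbers. The one exception is the passage to the last successor. That set is the only one without successor in the component of $C$ in the undirected graph of the successor relation. So $\CX(C)$ is \STCC-definable.
\end{proof}

\subsection{The Canonization Theorems}

\begin{theorem}\label{thm:tw}
For every $k$, the class of graphs of treewidth at most $k$ admits \LREC-definable canonization.
\end{theorem}
\begin{proof}
We define in $G$ a weighted digraph with two kinds of nodes.

A \emph{region node} is a pair $(C,\bar t)$. Here $C$ is a region, and $\bar t$ is a tuple of at most $\kappa+2q$ distinct vertices outside $C$ that includes $N(C)$. The label of the node is the set of positions at which the vertices of $N(C)$ occur in $\bar t$.

The children of $(C,\bar t)$ are the \emph{bag nodes} $(C,\bar s,\bar x)$, where $\bar s$ is the subsequence of $\bar t$ formed by $N(C)$, and $\bar x$ is any enumeration of any $X\in\CX(C)$. The label of a bag node consists of the lengths of $\bar s$ and $\bar x$ and the adjacency matrix of $G$ on $\bar s\bar x$. Its children are the region nodes $(C',\bar s\bar x)$ for the components $C'$ of $C\setminus X$. The root is an additional bag node with $C=V(G)$ and empty tuples. Its children correspond to the components of $G$.

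To define the weights, let $M:=4\gamma\,q!$, and fix an integer $e\geq1$ with $M^{q+1}(1-\varepsilon)^{e-1}\le1$. Let
\[\Omega(C):=M^{\partial(C)+1}\,\Psi(C)^e.\]
A region node $(C,\bar t)$ has weight $|C|\,\Omega(C)$. The weight of a bag node is $1$ plus twice the total weight of its children. All weights are definable and polynomially bounded in $n$.

Bag nodes satisfy~\eqref{eq:weight} by definition. A region node $(C,\bar t)$ has at most $\nu:=q!\,|\CX(C)|$ children. Lemma~\ref{lem:cut} gives
\[4\nu\le\Omega(C)\qquad\text{and}\qquad4\nu\,\Omega(C')\le\Omega(C)\]
for all $X\in\CX(C)$ and all components $C'$ of $C\setminus X$. The first inequality holds because $4\nu\le M\Psi(C)$. In case (1) of the lemma, the second holds because $4\nu\le M$ and $\partial(C')<\partial(C)$. In case (2), we have $\partial(C')\le\partial(C)+q$, and therefore
\[4\nu\,\Omega(C')\le M\cdot M^{\partial(C)+q+1}(1-\varepsilon)^{e-1}\Psi(C)^e\le\Omega(C).\]
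The components of $C\setminus X$ have at most $|C|-1$ vertices in total. So twice the total weight of the children of $(C,\bar t)$ is at most $\frac12\Omega(C)+(|C|-1)\Omega(C)\le|C|\,\Omega(C)$. This proves~\eqref{eq:weight}.

By Theorem~\ref{thm:unfold}, we can define an ordered copy of the unfolding. We recover a copy of $G$ from it in logarithmic space. At every region node, keep only the first child and its subtree. By induction, the tuples $\bar x$ of the remaining bag nodes partition $V(G)$. So the vertices of $G$ correspond to the pairs consisting of a remaining bag node and a position in its tuple $\bar x$.

For an entry of $\bar s$, we find the corresponding pair by walking towards the root and following the positions stored in the labels of the region nodes. The two ends of every edge of $G$ occur together in the tuple $\bar s\bar x$ of some remaining bag node, namely the one at which the later of them is deleted. Hence the labels determine all edges.
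\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ be a planar subcubic graph. The class of claw-free $W_4$-free graphs that avoid $F$ admits \LREC-definable canonization.
\end{theorem}
\begin{proof}
Every subcubic graph $F$ is a subgraph of a cubic graph $F^+$, which is planar if $F$ is. To obtain it, join each vertex of degree $d$ to the vertices of degree $2$ in $3-d$ new copies of $K_4$ with one subdivided edge. The graphs of our class avoid $F^+$. By Proposition~\ref{prop:reduction}, the class reduces to the graphs with no minor isomorphic to $F^+$. Since $F^+$ is planar, these have bounded treewidth~\cite{RS86}. Now apply Theorem~\ref{thm:tw} and Lemma~\ref{lem:reduce}.
\end{proof}

\section{Implications}\label{sec:impl}

The facts recalled in Section~\ref{sec:prelim} give the following corollary.

\begin{corollary}\label{cor:capture}
On each class in Theorems~\ref{thm:tw} and~\ref{thm:main}, \LREC\ captures \LOGSPACE, \FPC\ captures \PTIME, and canonization and isomorphism testing are possible in logarithmic space.
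\end{corollary}

The \emph{tree-independence number} of a graph is the least $k$ such that the graph has a tree decomposition in which no bag contains an independent set of more than $k$ vertices~\cite{DMS24}. It is $1$ precisely for chordal graphs.

\begin{corollary}
For every $k$, the class of claw-free $W_4$-free graphs of tree-independence number at most $k$ admits \LREC-definable canonization.
\end{corollary}
\begin{proof}
Let $F$ be a planar subcubic graph of treewidth at least $10k$, for example a large wall. We show that the class avoids $F$. Otherwise, for some subdivision $F'$ of $F$, the graph $L(F')$ has tree-independence number at most $k$. It has maximum degree at most $4$, so it has a tree decomposition with bags of size at most $5k$. Replacing each edge of $F'$ in a bag by its two ends shows that $F'$ has treewidth less than $10k$, a contradiction.
\end{proof}

For the negative results we use three standard encodings of a connected graph $H$ of minimum degree at least $3$.
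\begin{enumerate}
\item[(E1)] Take the vertex--edge incidence graph of $H$ and turn $E(H)$ into a clique. The result is chordal and $K_{1,4}$-free.
\item[(E2)] Take the complement of the incidence graph. It is a union of two cliques, so it is claw-free and all its holes have length $4$.
\item[(E3)] For a fixed $m\ge4$, replace each edge of $H$ by a path with $m$ edges and take the line graph. It is claw-free and $W_4$-free, and all its hole lengths are multiples of $m$.
\end{enumerate}
Each encoding is an \FOC-transduction, and $H$ can be recovered from it in polynomial time. The vertices of $H$ correspond to the simplicial vertices in (E1), to the vertices of degree at least $3$ in the complement of (E2), and to the maximal cliques of size at least $3$ in (E3). So a class that contains all encodings of one kind is isomorphism complete.

There is a polynomial-time property of connected cubic graphs that is not \FPC-definable~\cite{CFI92}. Formulas can be pulled back along the encodings. Hence, if a class contains the encodings of one kind of all connected cubic graphs, then \FPC\ does not capture \PTIME\ on it, and it admits neither \FPC- nor \LREC-definable canonization. In particular, (E1), (E2) and (E3) show in turn that none of the three hypotheses on the graphs in Theorem~\ref{thm:main} can be omitted. For (E2), note that these graphs avoid $C_5$.

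\begin{theorem}\label{thm:holes}
Let $d\ge3$ and $\Lambda\subseteq\{4,5,\dots\}$. Let $\CC$ be the class of $K_{1,d}$-free graphs all of whose holes have their length in $\Lambda$.
\begin{enumerate}
\item Suppose $d=3$, $4\notin\Lambda$, and $\Lambda$ contains only finitely many multiples of some $m\geq1$. Then $\CC$ admits \LREC-definable canonization.
\item Suppose $d\ge4$, or $4\in\Lambda$, or $\Lambda$ contains all but finitely many multiples of some $m\geq1$. Then $\CC$ is isomorphism complete, and \FPC\ does not capture \PTIME\ on $\CC$.
\end{enumerate}
If $\Lambda$ is ultimately periodic, exactly one of the two cases applies.
\end{theorem}
\begin{proof}
(1) Passing to a multiple of $m$, assume that $m\ge4$ and that $\Lambda$ contains no multiple of $m$. Thomassen~\cite{Tho88} proved that every graph of sufficiently large treewidth has a cycle whose length is divisible by $m$. Let $F$ be a planar subcubic graph of such treewidth. Every subdivision of $F$ has such a cycle, and its line graph has a hole of the same length. So the graphs in $\CC$ avoid $F$. They are $W_4$-free because $4\notin\Lambda$, and Theorem~\ref{thm:main} applies.

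(2) Use (E1), (E2), or (E3) with a suitable multiple of $m$, respectively.

If $\Lambda$ is ultimately periodic with period $m$, then the large multiples of $m$ lie either all in $\Lambda$ or all outside it. So one of the cases applies, and their conclusions exclude each other.
\end{proof}

For example, case (1) covers the claw-free graphs without even holes and, for each $r$, the claw-free graphs whose hole lengths lie in $[5,r]$.

\begin{theorem}
Let $\mathcal H$ be a finite set of graphs, and let $\CC$ be the class of claw-free $W_4$-free graphs that are $H$-free for all $H\in\mathcal H$. If $\mathcal H$ contains the line graph of a forest whose components have at most three leaves each, then $\CC$ admits \LREC-definable canonization. Otherwise \FPC\ does not capture \PTIME\ on $\CC$.
\end{theorem}
\begin{proof}
Such a forest $F$ is planar and subcubic, and it is a subgraph of each of its subdivisions. So $L(F)$-free graphs avoid $F$, and Theorem~\ref{thm:main} applies. In the other case, let $m\ge4$ exceed the order of every graph in $\mathcal H$, and apply (E3) to a cubic graph. Every induced subgraph of the result with fewer than $m$ vertices is the line graph of a forest as in the statement. So the result belongs to $\CC$.
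\end{proof}

For \FPC, we can also treat every choice of the avoided graph.

\begin{theorem}\label{thm:fpc}
Let $F$ be any graph. Then \FPC\ captures \PTIME\ on the class of claw-free $W_4$-free graphs that avoid $F$ if and only if $F$ is subcubic.
\end{theorem}
\begin{proof}
If $F$ is subcubic, the class reduces to a class with an excluded minor, as in the proof of Theorem~\ref{thm:main}. Such classes admit \FPC-definable canonization~\cite{Gro12,Gro17}, and Lemma~\ref{lem:reduce} applies. If $F$ has a vertex of degree at least $4$, then the line graph of each subdivision of $F$ contains $K_4$. The encodings (E3) of cubic graphs are $K_4$-free, so they belong to the class.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that \LREC\ captures \LOGSPACE\ on every class of graphs of bounded treewidth, and on the claw-free $W_4$-free graphs that avoid a planar subcubic graph. For ultimately periodic restrictions on hole lengths, this determines exactly how far the canonization of chordal claw-free graphs extends.

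Two gaps remain. First, Theorem~\ref{thm:holes} does not classify all sets $\Lambda$ that fail to be ultimately periodic. Second, we do not know whether Theorem~\ref{thm:main} holds for non-planar subcubic graphs $F$, as its analogue for \FPC\ does. By Proposition~\ref{prop:reduction}, this would follow from \LREC-definable canonization of classes with excluded minors. The first case to settle is that of planar graphs, which was raised in~\cite{Gru19} and which we leave open.

\end{document}
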